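\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On cubic Schr\"odinger equations with a third-harmonic
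resonance in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study small solutions to the one-dimensional Schr\"odinger equation with a
positive mass term and a general cubic nonlinearity whose gauge-invariant part
is conservative or dissipative. The term $u^3$ has a space-time resonance,
which costs a logarithm in the first Picard iterate. We prove that small
solutions are nevertheless global and obey the free decay estimate, except
when $u^3$ is present and $|u|^2u$ is absent, in which case the estimate is
false. In the conservative case we obtain modified scattering, with a profile
which in general has an oscillatory discontinuity of the same size as the data.

%=====================================================================
\section{Introduction}
%=====================================================================
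This paper deals with the initial value problem
\begin{align}\label{nls}
\left\{\begin{array}{ll}
 i\pa_t u+\frac12\pa_x^2u-\mu u
 =\lambda|u|^2u+\lambda_3u^3+\lambda_{-1}|u|^2\overline u
  +\lambda_{-3}\overline u^3, & t>0,\ x\in\R,\\[1mm]
 u(0,x)=\varphi(x), & x\in\R,
\end{array}\right.
\end{align}
where $\mu>0$, the four coefficients on the right are complex numbers, and
$\im\lambda\le0$. The right-hand side is the general cubic form in
$(u,\overline u)$. Since it is not gauge invariant, the mass term cannot be
removed by a phase rotation. We ask whether small, smooth and localized data
give global solutions which decay like free ones.

We begin with the gauge-invariant case $\lambda_3=\lambda_{-1}=\lambda_{-3}=0$.
For $\lambda\in\R$, Hayashi and Naumkin \cite{HN} proved that small solutions
satisfy
\begin{align}\label{modscat}
 u(t,x)=\frac{\alpha(x/t)}{\sqrt t}
 \exp\Bigl(\frac{ix^2}{2t}-i\mu t-i\lambda|\alpha(x/t)|^2\log t\Bigr)
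 +o(t^{-1/2}).
\end{align}
For $\im\lambda<0$ they decay like $(t\log t)^{-1/2}$ by \cite{Shim}. These
results have been extended to general dispersion relations \cite{IT} and to
systems \cite{LS}, again under gauge invariance. Two other lines of research
are closer to our problem.

\begin{itemize}
\item[(i)] {\it Equations without gauge invariance.}
For \eqref{nls} with $\mu=0$, Murphy and Pusateri \cite{MP} proved existence
and decay up to the time $\exp(c\eps^{-2})$ for data of size $\eps$. Global
solutions were obtained for particular coefficients and data, for instance in
\cite{HN2}, \cite{HN3}. There the additional terms resonate only at frequency
zero. For the scalar Klein--Gordon equation the corresponding terms have no
space-time resonance, and normal forms remove them \cite{Del}.

\item[(ii)] {\it Resonances which create a new frequency.}
Space-time resonances whose outcome differs from their source (see \cite{G2}
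for the terminology) are typical of systems with several speeds. Global
existence in their presence is known for quadratic equations in three
dimensions \cite{G1}, \cite{IP} and in two dimensions \cite{DIP}, where
the solutions scatter linearly. In one dimension, Bernicot and Germain
\cite{BG} showed that such resonances slow down the decay of the first
iterate. For the Klein--Gordon equation with a localized quadratic term, a
logarithmic slow-down along two rays was found in \cite{LLS}. A loss of this
kind is a serious obstacle when a long-range cubic term is also present; see
\cite[Section 5.1]{G3}.
\end{itemize}

Equation \eqref{nls} combines both features. Its dispersion relation
$\xi^2/2+\mu$ satisfies
\[
 3\Bigl(\frac{v_0^2}2+\mu\Bigr)=\frac{(3v_0)^2}2+\mu,
 \qquad v_0=\sqrt{2\mu/3}.
\]
Thus the term $u^3$ emits, from the rays $x=\pm v_0t$, free waves of frequency
$\pm3v_0$. In the first Picard iterate, $\hat u(t,\pm3v_0)$ grows like
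$\eps^3\log t$. As far as we know, the large-time behavior of small solutions
has not been determined for any one-dimensional equation with a long-range
cubic term and a resonance of this type, and even global existence for
\eqref{nls} has been open.

The aim of this paper is to answer the above question for all admissible
coefficients. The heuristic is that the two critical effects counteract each
other. Because of the phase in \eqref{modscat}, the resonant source is of the
form $\eps^3t^{-1-i\theta}$ with $\theta=3\lambda|\alpha(\pm v_0)|^2$, so its
time integral is $O(\eps^3/|\theta|)=O(\eps)$. The emitted wave then becomes
as large as the solution itself, and its interaction with the solution is not
integrable in time. We control this interaction by replacing the Fourier
transform near $\pm3v_0$ with the Zakharov--Shabat transform \cite{ZS}.

%=====================================================================
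\section{Main Results}
%=====================================================================
We write $\hat\varphi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\varphi(x)\,dx$,
$\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$ and $\jb{x}=(1+x^2)^{1/2}$. Let $\Sigma^N$
be the space with the norm $\|\varphi\|_{H^N}+\|\jb{x}^N\varphi\|_2$. The
large integer $N$ and the small number $\kappa>0$ are absolute constants,
fixed in \eqref{const}. We always assume $\mu>0$ and $\im\lambda\le0$, and we
put $\eps=\|\varphi\|_{\Sigma^N}$. The relevant conditions are:
\begin{itemize}
\item[(a)] $\lambda\ne0$ or $\lambda_3=0$;
\item[(a$_1$)] $\im\lambda<0$;
\item[(a$_2$)] $\lambda\in\R\setminus\{0\}$.
\end{itemize}

\begin{thm}\label{thm1}
Suppose that (a) holds. If $\eps$ is small enough, then \eqref{nls} has a
unique solution $u\in C([0,\infty);\Sigma^N)$, and
\[
 \|u(t)\|_\infty\le C\eps(1+t)^{-1/2},\qquad \|u(t)\|_2\le C\eps
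\]
for $t\ge0$. Under (a$_1$) we also have
$\|u(t)\|_\infty\le C\eps\{(1+t)(1+\eps^2\log(2+t))\}^{-1/2}$.
\end{thm}

\begin{thm}\label{thm2}
Suppose that (a$_2$) holds, and let $u$ be as in Theorem \ref{thm1}. There is
a bounded continuous function $\alpha$ on $\R\setminus\{\pm3v_0\}$ for which
\eqref{modscat} holds with the remainder $O(t^{-1/2-\kappa})$, uniformly when
$x/t$ stays at a fixed distance from $\pm3v_0$. Put
\[
 \beta_\pm=\frac{i\lambda_3}{3\sqrt3\,\lambda}\,
 \frac{\hat\varphi(\pm v_0)^3}{|\hat\varphi(\pm v_0)|^2}
\]
{\rm(}$\beta_\pm=0$ if $\hat\varphi(\pm v_0)=0${\rm)}. Then
\begin{align*}
 \limsup_{v\to\pm3v_0}|\alpha(v)|
 &=|\hat\varphi(\pm3v_0)+\beta_\pm|+|\beta_\pm|+O(\eps^{1+\kappa}),\\
 \liminf_{v\to\pm3v_0}|\alpha(v)|
 &=\bigl|\,|\hat\varphi(\pm3v_0)+\beta_\pm|-|\beta_\pm|\,\bigr|
   +O(\eps^{1+\kappa}).
\end{align*}
\end{thm}

\begin{thm}\label{thm3}
Suppose that (a) fails. There is $\eps_*>0$ with the following property. Let
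$\|\varphi_1\|_{\Sigma^N}=1$ and $\hat\varphi_1(v_0)\ne0$. Then, for every
sufficiently small $\eps>0$, the solution with $\varphi=\eps\varphi_1$
satisfies $t^{1/2}\|u(t)\|_\infty>\eps_*$ at some time in its lifespan.
\end{thm}

\begin{rmk}
By Theorems \ref{thm1} and \ref{thm3}, the condition (a) is necessary and
sufficient for the free decay estimate. No restriction is placed on the sizes
of $\lambda_3$, $\lambda_{-1}$, $\lambda_{-3}$ or on the sign of
$\re\lambda$. We do not treat $\mu\le0$, and we make no attempt to optimize
$N$.
\end{rmk}

\begin{ex}
The nonlinearities $u^3\pm|u|^2u$ give global solutions with the decay
$t^{-1/2}$, and $u^3-i|u|^2u$ gives the decay $(t\log t)^{-1/2}$. For $u^3$
alone the free decay estimate fails.
\end{ex}

\begin{ex}
The Hamiltonian nonlinearities $\pm(u+\overline u)^3$ have
$\lambda=3\lambda_3=\pm3$. Let $\hat\varphi$ vanish at $3v_0$. Up to
$O(\eps^{1+\kappa})$, the amplitude $|\alpha(v)|$ oscillates between $0$ and
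$\frac{2}{9\sqrt3}|\hat\varphi(v_0)|$ as $v\to3v_0$. The third harmonic thus
reaches a fixed fraction of the fundamental, however small the data are.
\end{ex}

In Section \ref{sec_pre} we introduce the profile and the norms.
Section \ref{sec_osc} treats the terms without gauge invariance. The a priori
estimate is derived in Section \ref{sec_ap}, and the theorems follow in
Section \ref{sec_pf}. The appendix contains the construction of the emitted
wave. The constants in $C$, $\ls$ and $O(\cdot)$ may depend on the
coefficients of \eqref{nls} and on fixed cut-off functions.

%=====================================================================
\section{Preliminaries}\label{sec_pre}
%=====================================================================
By the scaling $u\mapsto au(a^2t,ax)$ we may assume $\mu=3/2$, so that
$v_0=1$. We fix
\begin{align}\label{const}
 \delta=10^{-3},\qquad \gamma=\delta^2/32,\qquad \kappa=\gamma/1000,
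 \qquad N\ge2/\kappa.
\end{align}
By the standard local theory, \eqref{nls} has a unique maximal solution in
$C([0,T^*);\Sigma^N)$, which continues as long as $\|u\|_\infty$ is bounded.
For small $\eps$ it is $O(\eps)$ in $\Sigma^N$ on $[0,2]$.

Let $\cN_1(z)=|z|^2z$, $\cN_3(z)=z^3$, $\cN_{-1}(z)=|z|^2\overline z$ and
$\cN_{-3}(z)=\overline z^3$. For $t\ge1$ we write
\[
 u(t,x)=t^{-1/2}e^{ix^2/(2t)-3it/2}\,W(t,v),\qquad v=x/t .
\]
With $L=i\pa_t+\frac1{2t^2}\pa_v^2$, the equation becomes
\begin{align}\label{eqW}
 LW=\frac\lambda t\cN_1(W)+G,\qquad
 G=\frac1t\sum_{n=3,-1,-3}\lambda_ne^{i(n-1)t(v^2-3)/2}\cN_n(W).
\end{align}
Put $D=-i\pa_v$ and
\[
 (\cE_tf)(\xi)=(e^{-iD^2/(2t)}f)(\xi)
 =\sqrt{\frac t{2\pi i}}\int e^{it(v-\xi)^2/2}f(v)\,dv .
\]
Then $\cE_tL=i\pa_t\cE_t$, and $L$ commutes with $D$ and with
$X=v+D/t=\cE_t^{-1}v\,\cE_t$. The profile of the solution is
$F=\cE_tW=e^{-i\pi/4}e^{it(\xi^2+3)/2}\hat u$. Completing the square gives
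\begin{align}\label{square}
 \cE_t\bigl[e^{i(n-1)t(v^2-3)/2}f\bigr](\xi)
 =n^{-1/2}e^{it\Phi_n(\xi)}(\cE_{nt}f)(\xi/n),\qquad
 \Phi_n=\frac{n-1}{2n}(\xi^2-3n),
\end{align}
with a suitable branch of the root for $n<0$. Here $\Phi_3=(\xi^2-9)/3$, while
$\Phi_{-1},\Phi_{-3}\ge3$.

Let $0\le\psi\le1$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. We set $P_{\le R}=\psi(D/R)$, $P_{>R}=1-P_{\le R}$ and
$\Delta_rf=f(\cdot+r)-f$. Sums over $R$ are dyadic. For $1\le T<T^*$ define
\begin{align*}
 h(R)&=\sup_{1\le t\le T}R^{1/2}(1+\sqrt t/R)^{-\kappa}\|P_{>R}W(t)\|_2,\\
 \cM(T)&=\sup_{1\le t\le T}\|W(t)\|_\infty+\sup_{1\le t\le T}\|W(t)\|_2
  +\sup_{R>0}h(R).
\end{align*}
{\it Except in Section \ref{sec_pf}, we assume from now on that}
\begin{align}\label{boot}
 \cM(T)\le\eps_1,\qquad \eps\le\eps_1\ll1,
\end{align}
{\it and that all times lie in $[1,T]$.} Constants do not depend on $\eps$,
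$\eps_1$ or $T$. We put
\[
 T_0=\eps_1^{-1/2},\qquad \eps_2=\eps+\eps_1^{1+\kappa},\qquad
 w(t)=(\eps_2^{-2}+\log t)^{-1/2}.
\]
The following consequences of \eqref{boot} will be used freely:
\begin{gather*}
 \|P_{>R}W\|_2\ls\eps_1R^{-1/2},\quad
 \|P_{\le R}W\|_{H^a}\ls\eps_1R^{a-1/2}\qquad(R\gtrsim\sqrt t,\ 1\le a\le2),\\
 \|P_{\le R}W\|_{H^{1/2+\kappa}}\ls\eps_1t^\kappa\quad(R\le t),\qquad
 \|\Delta_rW\|_2\ls\eps_1t^\kappa|r|^{1/2}.
\end{gather*}
Since $P_{>R}\cN_1(P_{\le R/8}W)=0$, we also have
$\|P_{>R}\cN_1(W)\|_2\ls\eps_1^2\|P_{>R/8}W\|_2$.

Let $\|f\|_{N,t}=\|f\|_2+\|X^Nf\|_2+t^{-N}\|D^Nf\|_2$. By the usual
interpolation inequalities, this norm is equivalent to
$\sum_{j+k\le N}\|v^j(D/t)^kf\|_2$, uniformly in $t\ge1$. In particular
$\|W\|_{N,t}\simeq\|u\|_{H^N}+\|(x/t)^Nu\|_2$.

\begin{lem}\label{lem_rough}
We have $\|W\|_{N,t}\ls\eps t^\kappa$ and
$\|G\|_{N,t}\ls\eps_1^3t^{\kappa-1}$. Moreover,
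\begin{align}
 \|P_{>R}W(t)\|_2&\ls\eps R^{-1}&&\mbox{for }t\le t_R:=R^{1-\kappa},
 \label{early1}\\
 \|F(t)-e^{-i\pi/4}\hat\varphi\|_{H^1}&\ls\eps_1^2&&\mbox{for }t\le T_0.
 \label{early2}
\end{align}
\end{lem}

\begin{proof}
As $X$ and $D$ commute with $L$, every function $Y$ satisfies
\begin{align}\label{energyN}
 \|Y(t)\|_{N,t}\le\|Y(s)\|_{N,s}+\int_s^t\|LY(\tau)\|_{N,\tau}\,d\tau .
\end{align}
Moser's inequality, applied to $u$, bounds each term on the right of
\eqref{eqW} by $C\eps_1^2t^{-1}\|W\|_{N,t}$ in this norm. Gronwall's lemma
gives the first two bounds. Then $\|P_{>R}W\|_2\ls(t/R)^N\eps t^\kappa$, which
implies \eqref{early1}. Finally $F(1)=e^{-i\pi/4}\hat\varphi+O(\eps^3)$ in
$H^1$, and $\|\pa_tF\|_{H^1}=\|LW\|_{H^1}\ls\eps_1^3t^\kappa$. This proves
\eqref{early2}.
\end{proof}

%=====================================================================
\section{The terms without gauge invariance}\label{sec_osc}
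%=====================================================================
A {\it block} is an interval $I=[s,s']\subset[1,T]$ with $s'\le2s$. On a block
we define $Z$, $z$ and $V$ by
\[
 LZ=G,\quad Z(s)=0,\qquad z=\cE_tZ,\qquad V=W-Z,
\]
so that $LV=\lambda t^{-1}\cN_1(W)$. We also set $K=s^{1-\delta}$,
$K_1=s^{3/5}$ and
\begin{gather*}
 W^\flat=P_{\le K}W,\qquad f_n=\cE_{nt}\cN_n(W^\flat),\qquad
 \cR=\{|\Phi_3|\le s^{-\delta/2}\},\\
 z^{\rm res}(t,\xi)=-\frac{i\lambda_3}{\sqrt3}\,1_{\cR}(\xi)
 \int_s^te^{i\tau\Phi_3(\xi)}f_3(\tau,\xi/3)\frac{d\tau}\tau,\\
 \omega_R(t)=\|P_{>R}W\|_\infty+R^{-1}\|\pa_vP_{\le R}W\|_\infty .
\end{gather*}
Note that $\omega_R\ls\eps_1$. Since $|\Phi_3'|\ge1$ on $\cR$, Plancherel's
theorem gives
\begin{align}\label{planch}
 \int_{\cR}\Bigl\|\int_Je^{i\tau\Phi_3(\xi)}f(\tau)\,d\tau\Bigr\|_{\mathcal H}^2
 d\xi\ls\int_J\|f(\tau)\|_{\mathcal H}^2\,d\tau
\end{align}
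for any interval $J$ and any Hilbert space $\mathcal H$.

\begin{prp}\label{prp_z}
On every block, and for every $R>0$,
\begin{gather}
 \|z-z^{\rm res}\|_2\ls\eps_1^3s^{-1/2-\delta},\qquad
 \|z\|_2\ls\eps_1^3s^{-1/2+\kappa},\label{zest}\\
 \int_I\omega_R(t)\frac{dt}t\ls\eps_1(\sqrt s/R)^{1/8}.\label{omega}
\end{gather}
\end{prp}

\begin{proof}
{\it Step 1: low frequencies.} Replace $W$ by $W^\flat$ in $G$ and apply
\eqref{square}. By \eqref{eqW} and Moser's inequality,
\[
 \|f_n\|_2\ls\eps_1^3,\qquad
 \|\pa_tf_n\|_2\ls\eps_1^3(s^{-2}K^{3/2}+s^{-1})\ls\eps_1^3s^{-1/2-3\delta/2}.
\]
Where $|\Phi_n|\ge s^{-\delta/2}$, we integrate by parts in time and obtain
$O(\eps_1^3s^{-1/2-\delta})$ in $L^2$. What remains is $z^{\rm res}$. From
\eqref{planch} with $\mathcal H=H^{1/2+\kappa}\subset L^\infty$ we get
\begin{align}\label{zres}
 \|z^{\rm res}(t)-z^{\rm res}(t')\|_2\ls\eps_1^3s^{\kappa-1}|t-t'|^{1/2}.
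\end{align}
As $\|\cN_n(W)-\cN_n(W^\flat)\|_2\ls\eps_1^3K^{-1/2}$, we arrive at the
preliminary bound
\begin{align}\label{zcrude}
 \|z(t)-z(t')\|_2\ls\eps_1^3\bigl(s^{-1+\delta/2}|t-t'|^{1/2}
 +s^{-1/2-\delta}\bigr).
\end{align}

{\it Step 2: proof of \eqref{omega}.} On a subinterval $J\ni t_0$ of $I$, the
Strichartz estimate reads
\[
 \|Y\|_{L^4(J,\frac{dt}t;L^\infty)}
 \ls s^{1/4}\bigl(\|Y(t_0)\|_2+\|LY\|_{L^1(J;L^2)}\bigr).
\]
Let $R\ge R_*:=s^{3/4}$. We divide $I$ into $\lceil R^{1/2}\rceil$ equal
parts and use $\|LW\|_2\ls\eps_1^3/t$ on each of them. This gives
\[
 \|P_{>R}W\|_{L^4(I,\frac{dt}t;L^\infty)}\ls\eps_1s^{1/4}R^{-3/8}
 \le\eps_1(\sqrt s/R)^{1/8}.
\]
For $\sqrt s\le R\le R_*$, apply $P_{>R}$ to
$W=P_{>R_*}W+P_{\le R_*}V+P_{\le R_*}Z$. The first term has just been
treated. The second is $O(\eps_1s^{1/4}R^{-1/2})$ by the Strichartz estimate.
The third is $O(\eps_1^3s^{-1/8+\delta/2})$ by \eqref{zcrude} and Bernstein's
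inequality. Hence the bound $\eps_1(\sqrt s/R)^{1/8}$ holds again, and for
$R\le\sqrt s$ it is trivial. Now \eqref{omega} follows from
$R^{-1}\|\pa_vP_{\le R}W\|_\infty\ls\sum_{j\ge0}2^{-j}\|P_{>2^{-j}R}W\|_\infty$.

{\it Step 3: an operator bound.} Let $H=P_{>K}W$. Up to an error
$O(\eps_1(|P_{>K_1}W|+|H|)|H|)$, the difference $\cN_n(W)-\cN_n(W^\flat)$ is
a sum of terms $aH$ and $a\overline H$, where $a$ is a quadratic monomial in
$P_{\le K_1}W$ and its conjugate. By \eqref{omega}, the error contributes
$O(\eps_1^3s^{-1/80}K^{-1/2})$ to $z$, which is acceptable.

Suppose for the moment that $H=\cE_t^{-1}g$ on an interval $J\subset I$, with
$g$ independent of $t$. The contribution of $J$ to $z$ is then obtained by
applying to $g$ or $\overline g$ the kernel
\[
 k(\xi,\xi')=C\int_J\int e^{\frac{it}2\{(v-\xi)^2+\iota(v-\xi')^2
 +(n-1)(v^2-3)\}}a(t,v)\,dv\,dt,
\]
where $(n,\iota)$ is $(3,-1)$, $(-1,-1)$, $(-3,1)$ or $(-1,1)$. We claim that
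its operator norm on $L^2$ is $O(\eps_1^2s^{-1/50})$. Note that
$\|\pa_ta\|_2+s^{-2}\|a\|_{H^2}\ls\eps_1^2/s$.

In the first three cases $m:=n+\iota=\pm2$, and
\[
 k=C\int_Jt^{-1/2}e^{itq}(\cE_{mt}a)\Bigl(\frac{\xi+\iota\xi'}m\Bigr)dt,\qquad
 2q=\xi^2+\iota\xi'^2-\frac{(\xi+\iota\xi')^2}m-3(n-1).
\]
We have $\|\cE_{mt}a\|_\infty\ls\|a\|_{H^{1/2+\kappa}}\ls\eps_1^2s^\kappa$.
Bernstein's inequality gives $\|\pa_t\cE_{mt}a\|_\infty\ls\eps_1^2\eta$ with
$\eta=K_1^{1/2}/s=s^{-7/10}$. An integration by parts in $t$ yields
\[
 |k|\ls\eps_1^2s^{1/2+\kappa}\min(1,\eta/|q|).
\]
The coefficients of $\xi^2$ and $\xi'^2$ in $q$ are non-zero. Hence the
integral of $\min(1,\eta/|q|)$ in either variable is $O(\eta^{1/2})$,
uniformly in the other. The constant term of $q$ is non-zero too, so
$|q|+|\nabla q|^2\gtrsim1$. The plane is therefore covered by three sets on
which $|q|$, $|\pa_\xi q|$ or $|\pa_{\xi'}q|$ is bounded below. On each of
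them, one of the two integrals is $O(\eta\log(2/\eta))$. By Schur's test the
norm is $O(\eps_1^2s^{1/2+\kappa}\eta^{3/4}\log(2/\eta))$, which suffices.

In the last case $k=C\int_Je^{itq}\hat a(t,t(\xi+\xi'))\,dt$ with
$q=(\xi^2+\xi'^2+6)/2\ge3$. After an integration by parts in $t$, $|k|$ is
dominated by a function of $\xi+\xi'$. By the Cauchy--Schwarz inequality and
Lemma \ref{lem_rough}, the $L^1$-norm of this function is at most
\[
 Cs^{-1}K_1^{1/2}\sup_{t\in I}\bigl(\|a\|_2+s\|\pa_ta\|_2+K_1\|va\|_2\bigr)
 \ls\eps_1^2s^{\kappa-1/10}.
\]
The claim is proved.

{\it Step 4: conclusion.} Divide $I$ into $\lceil s^{3\delta}\rceil$ equal
parts. On each part, $\cE_tH=P_{>K}(\cE_tV+z)$ varies by
$O(\eps_1^3s^{-1/2-\delta})$ in $L^2$, by \eqref{zcrude} and the equation for
$V$. So we may freeze $\cE_tH$ on each part. By Step 3 the frozen terms
contribute $O(\eps_1^3s^{3\delta-1/50}K^{-1/2})$ in total. This proves the
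first bound in \eqref{zest}. The second follows from \eqref{zres}.
\end{proof}

%=====================================================================
\section{A priori estimate}\label{sec_ap}
%=====================================================================
This section is devoted to the following improvement of \eqref{boot}.

\begin{prp}\label{prp_ap}
Under \eqref{boot} we have $\|W(t)\|_2+\sup_Rh(R)\ls\eps_2$ and
\[
 \|W(t)\|_\infty\ls
 \begin{cases}
  w(t)&\mbox{if }\im\lambda<0,\\
  \eps_2&\mbox{if }\lambda\in\R\setminus\{0\},\\
  \eps_2+|\lambda_3|\eps_1^3\log t&\mbox{if }\lambda=0.
 \end{cases}
\]
\end{prp}

For $t\le T_0$, \eqref{early2} gives
$\|W\|_\infty+\|F\|_\infty\ls\eps_2\simeq w(t)$. So the $L^\infty$-bound has
to be proved only for $t\ge T_0$.

%---------------------------------------------------------------------
\subsection{$L^2$-estimates}
%---------------------------------------------------------------------
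Since $\im\lambda\le0$, we have
$\frac d{dt}\|V\|_2^2\le Ct^{-1}\eps_1^3\|Z\|_2$ on a block. Summing over
dyadic blocks with the aid of \eqref{zest}, we obtain
$\|W\|_2\ls\eps+\eps_1^2\ls\eps_2$. This also bounds $h(R)$ for $R\le1$.

Let $\cP=L-2\lambda t^{-1}|W|^2$. Its propagator $\cU(t,\tau)$, $t\ge\tau$, is
a contraction on $L^2$. By Duhamel's formula, any function $Y$ on a block $I$
satisfies
\begin{align}\label{duh}
 \Bigl\|\int_I\cU(t,\tau)LY(\tau)\,d\tau\Bigr\|_2\ls\sup_I\|Y\|_2
 \qquad(t\ge\max I).
\end{align}

\begin{lem}\label{lem_para}
Let $R\ge1$, $t_R\le t\le R^2$ and $h_R=h(R/8)+\eps_1R^{-\gamma}$. Then
\[
 \Bigl\|P_{>R}W(t)+i\int_{t_R}^t\cU(t,\tau)P_{>R}G(\tau)\,d\tau\Bigr\|_2
 \ls\eps R^{-1}+\eps_1^2h_RR^{-1/2}(\sqrt t/R)^{1/8}.
\]
\end{lem}

\begin{proof}
We have $\cP P_{>R}W=P_{>R}G+\lambda t^{-1}\mathcal Q$ with
$\mathcal Q=P_{>R}\cN_1(W)-2|W|^2P_{>R}W$. In view of \eqref{early1}, it is
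enough to show on each block with $s\le R^2$ that
\[
 \Bigl\|\int_I\cU(t,\tau)\mathcal Q(\tau)\frac{d\tau}\tau\Bigr\|_2\ls
 e_s:=\eps_1^2h_RR^{-1/2}(\sqrt s/R)^{1/8}.
\]
Put $A=P_{\le R/8}W$. We expand $\cN_1(W)$ around $A$ and use
$\|[P_{>R},a]\|_{L^2\to L^2}\ls R^{-1}\|\pa_va\|_\infty$. The result is
\[
 \|\mathcal Q-A^2\overline{P_{>R}W}\|_2\ls\eps_1\omega_{R/8}\|P_{>R/8}W\|_2,
\]
which contributes $O(e_s)$ by \eqref{omega}.

The remaining term is removed by a normal form in the sense of Shatah
\cite{Sh}. Let $Y=P_{>R}W$ if $R\ge s^{3/4}$, and $Y=P_{>R}V$ otherwise. By
\eqref{zest}, replacing $P_{>R}W$ with $Y$ costs $O(e_s)$, and
$\|Y\|_2\ls h_RR^{-1/2}$. The quantity $t\|LY\|_2$ is $O(\eps_1^3)$ in the
first case and $O(\eps_1^2h_RR^{-1/2})$ in the second. In both cases
$s^2R^{-2}\|LY\|_2\ls e_s$. The function $B=tA^2\pa_v^{-2}\overline Y$
satisfies $\|B\|_2\ls e_s$ and
\[
 LB-\frac1tA^2\overline Y
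 =\Bigl(iA^2+2tA\,LA+\frac{(\pa_vA)^2}t\Bigr)\pa_v^{-2}\overline Y
 +\frac{\pa_v(A^2)}t\,\pa_v^{-1}\overline Y-tA^2\pa_v^{-2}\overline{LY}.
\]
Since $\|LA\|_\infty\ls\eps_1^3/t$ and $\|\pa_vA\|_\infty\le R\,\omega_{R/8}$,
the right-hand side is $O(e_s)$ in $L^1(I;L^2)$. It remains to apply
\eqref{duh} to $B$.
\end{proof}

We call $\chi$ {\it admissible} if $1-\chi\in C_0^\infty(\R)$ and $\chi$
vanishes near $\pm3$. Put $\sigma=1/2+\delta/4$. The next lemma shows that the
profile is more regular away from $\pm3$. The required smallness of $\eps_1$
does not depend on $\chi$.

\begin{lem}\label{lem_reg}
For every admissible $\chi$ we have
$\|\chi F(t)\|_{H^\sigma}\le C_\chi\eps_1t^\kappa$.
\end{lem}

\begin{proof}
We have $e^{iyX}f(v)=e^{iyv+iy^2/(2t)}f(v+y/t)$. Fourier inversion for
$1-\chi$ therefore gives
\begin{gather}
 \|[\chi(X),a]\|_{L^2\to L^2}\ls t^{-1}\|\pa_va\|_\infty,\label{chi1}\\
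 \|(\chi(X)-\chi(v))f\|_2\ls
 t^{-1/2}\Bigl(\|f\|_2+\sup_r|r|^{-1/2}\|\Delta_rf\|_2\Bigr).\label{chi2}
\end{gather}
On a block, \eqref{chi1} with $a=|P_{\le s}W|^2$ shows that
$[\chi(X),|W|^2]$ has norm $O(\eps_1\omega_s)$. By \eqref{omega}, its integral
against $dt/t$ over $[s,T]$ is $O(s^{-1/16})$.

Let $Y$ solve $\cP Y=1_IP_{>R}G$ with $Y(s)=0$. On $I$ we have
$\cP(Y-P_{>R}Z)=2\lambda t^{-1}|W|^2P_{>R}Z$, and afterwards $\cP Y=0$.
Commuting $\chi(X)$ with these equations, we find for all $t\ge s$
\[
 \|\chi(X)Y(t)\|_2\ls\sup_I\bigl(\|\chi P_{>R}z\|_2+s^{-1/16}\|z\|_2\bigr)
 \ls\eps_1^3\bigl(s^{-1/2-\delta}+R^{-1}s^{-1/4}\bigr).
\]
Here we used \eqref{zest} and the fact that $\chi z^{\rm res}=0$ for large
$s$. Summing over $s=2^jt_R$ and applying Lemma \ref{lem_para}, we obtain
\[
 \|P_{>R}(\chi F(t))\|_2\ls\eps_1R^{-1/2-\delta/2}\qquad(t\le R^{3/2}).
\]
Fix $0<r\le1$ and let $t_0=r^{-5/4}$. For $t\le t_0$ we use this bound when
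$R\ge r^{-5/6}$, and \eqref{boot} for smaller $R$. Summation with the weights
$\min(1,rR)$ shows that
\[
 y(t):=\|\chi\Delta_rF(t)\|_2=\|\chi(X)\Delta_rW(t)\|_2
 \ls\eps_1r^{1/2+\delta/2}\qquad(t\le t_0).
\]
For $t\ge t_0$ we use \eqref{zest}, \eqref{chi2} and the pointwise inequality
$|\Delta_r\cN_1(W)|\le3\eps_1^2|\Delta_rW|$. They give
\[
 y(t)\le y(t_0)+C_\chi\eps_1t_0^{-1/2+\kappa}
 +3|\lambda|\eps_1^2\int_{t_0}^ty(\tau)\frac{d\tau}\tau .
\]
Hence $y(t)\le C_\chi\eps_1t^\kappa r^{1/2+\delta/2}$ for all $t$, which
implies the assertion.
\end{proof}

%---------------------------------------------------------------------
\subsection{Estimates for the profile}
%---------------------------------------------------------------------
\begin{lem}\label{lem_ode}
Let $\chi$ be admissible. On every block,
$\|\chi f_3\|_{H^\sigma}\ls\eps_1^3s^\kappa$. Moreover, uniformly on
$\{\chi=1\}$,
\begin{gather}
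 W^\flat-F=O(\eps_1s^{-\delta/10}),\qquad
 f_3-F^3=O(\eps_1^3s^{-\delta/10}),\label{close}\\
 F(t)-F(s)+i\lambda\int_s^t\cN_1(F)\frac{d\tau}\tau=O(\eps_1s^{-\delta/10}).
 \label{ode}
\end{gather}
\end{lem}

\begin{proof}
Say that $f$ is regular of size $B$ if $\|f\|_2\ls B$,
$\|f\|_{H^{\sigma+1}}\ls Bs^{1-\delta/2}$, and
$\|\chi f\|_{H^\sigma}\ls Bs^\kappa$ for every admissible $\chi$. For
$|\tau|\simeq s$ and $R\ge K_1$ we have
\begin{align*}
 \|[\chi,\cE_\tau]f\|_{H^\sigma}&\ls s^{-1}\|f\|_{H^{\sigma+1}},&
 \|(\cE_\tau-1)g\|_\infty&\ls s^{-\delta/8}\|g\|_{H^\sigma},\\
 \|[\chi,P_{\le R}]f\|_{H^\sigma}&\ls R^{\sigma-1}\|f\|_2,&
 \|P_{>R}g\|_\infty&\ls s^{-\delta/8}\|g\|_{H^\sigma}.
\end{align*}
So $\cE_\tau$ and $P_{\le R}$ preserve regularity, and on $\{\chi=1\}$ they
change a regular function by $O(Bs^{-\delta/10})$. By Lemma \ref{lem_reg} and
the second line, $P_{\le K}F$ is regular of size $\eps_1$, and
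$\chi P_{>R}F=O(\eps_1s^{-\delta/10})$ for $R\ge K_1$. Hence
$W^\flat=\cE_{-t}P_{\le K}F$ is regular. By Moser's inequality,
$\cN_n(W^\flat)$ is regular of size $\eps_1^3$. This proves everything but
\eqref{ode}. For \eqref{ode} we start from
\[
 P_{\le K_1}\bigl(F(t)-F(s)-z(t)\bigr)
 =-i\lambda\int_s^tP_{\le K_1}\cE_\tau\cN_1(W)\frac{d\tau}\tau .
\]
By Bernstein's inequality, dropping $z$ and replacing $W$ with $W^\flat$ costs
$O(\eps_1^3(K_1/K)^{1/2})$ in $L^\infty$. Then we remove $P_{\le K_1}$ and
$\cE_\tau$ as above.
\end{proof}

We can now identify the resonant source. Let
$\zeta\in C_0^\infty(-\frac12,\frac12)$ be even with $\int\zeta=1$. Put
$\tilde\zeta=\sqrt{2\pi}\hat\zeta$, $\ell=\ell(t)=t^{-8\gamma}$ and
$\Omega(\xi)=(\xi-3)(\xi+1)/2$. Given two functions $a_\pm(t)$, we define
\[
 g_\pm=\sqrt{\frac{2\pi i}3}\,\frac{\lambda_3a_\pm^3}t,\qquad
 S_\pm=\frac{g_\pm(t)}{\sqrt t\,\ell}\,\zeta\Bigl(\frac{v\mp1}\ell\Bigr)
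 e^{-it(v\mp3)^2/2},\qquad S=S_++S_- .
\]
A direct computation gives
\begin{align}\label{ES}
 \sqrt{2\pi i}\,(\cE_tS_\pm)(\xi)
 =g_\pm(t)e^{it\Omega(\pm\xi)}\tilde\zeta\bigl(t\ell(\xi\mp3)\bigr).
\end{align}

\begin{lem}\label{lem_source}
Suppose that $a_\pm$ solve $ia'=\lambda t^{-1}|a|^2a$ on a block, and that
$F(t,\pm1)-a_\pm(t)=O(\eps_1s^{-\delta/10})$ there. Let $LE=G-S$, $E(s)=0$, and
\[
 z^0(t,\xi)=-\frac{i\lambda_3}{\sqrt3}\sum_\pm
 \int_s^te^{2i\tau(\pm\xi-3)}a_\pm(\tau)^3\frac{d\tau}\tau .
\]
Then $\|z-z^0\|_2+\|E\|_2\ls\eps_1^3s^{-1/2-2\gamma}$.
\end{lem}

\begin{proof}
We may assume that $s$ is large. By \eqref{zest} and symmetry, it suffices to
consider the part of $z^{\rm res}$ on $\cR_+=\cR\cap(0,\infty)$. There
$|\xi/3-1|\ls s^{-\delta/2}$. Use \eqref{planch} with
$\mathcal H=H^\sigma\subset C^{\delta/4}$ and Lemma \ref{lem_ode}. Replacing
$f_3(\tau,\xi/3)$ with $f_3(\tau,1)$ then costs
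$O(\eps_1^3s^{-1/2+\kappa-\delta^2/8})$ in $L^2$. By \eqref{planch} and
\eqref{close}, we may further replace $f_3(\tau,1)$ with $a_+^3$.

It remains to compare the integrals over $[s,t]$ of $\tau^{-1}a_+^3$ against
\[
 1_{\cR_+}e^{i\tau\Phi_3(\xi)},\qquad e^{2i\tau(\xi-3)},\qquad
 e^{i\tau\Omega(\xi)}\tilde\zeta\bigl(\tau\ell(\tau)(\xi-3)\bigr).
\]
For $|\xi-3|\le s^{4\gamma-1}$, these factors agree up to $O(s^{-4\gamma})$.
Elsewhere each integral is $O(\eps_1^3(s|\xi-3|)^{-1})$. This follows by an
integration by parts or, for the third one when $|\xi-3|\ge1$, from the decay
of $\tilde\zeta$. Both regions contribute $O(\eps_1^3s^{-1/2-2\gamma})$.
\end{proof}

By \eqref{ode}, the lemma applies with $a_\pm(s)=F(s,\pm1)$. The Fourier
transform of $z^0(t,\cdot)$ is supported in $[-4s,4s]$, and
$\|z^0\|_2\ls s^{-1/2}\max_\pm|F(s,\pm1)|^3$. We insert this into Lemma
\ref{lem_para} by means of \eqref{duh}, which bounds $P_{>R}W$ for $t\le R^2$.
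On the blocks with $s\ge R^2$ we simply use
\[
 \|P_{>R}W(t)\|_2\le\|P_{>R}W(s)\|_2
 +C\eps_1^2h(R/8)R^{-1/2}(\sqrt s/R)^\kappa+C\eps_1^3s^{-1/2+\kappa}.
\]
Summing over dyadic blocks, we obtain for $R\ge1$
\begin{align}\label{rec}
 h(R)\ls\sup_{s\ge R/4}\max_\pm|F(s,\pm1)|^3+\eps R^{-1/2}
 +\eps_1^3R^{-\gamma}+\eps_1^2h(R/8).
\end{align}
In particular
\begin{align}\label{hbound}
 h(R)\ls\eps_1^3+\eps R^{-1/2}\qquad(R\ge1).
\end{align}
Only the $L^\infty$-bounds of Proposition \ref{prp_ap} remain to be shown.

%---------------------------------------------------------------------
\subsection{The dissipative case}
%---------------------------------------------------------------------
Let $\im\lambda<0$. As in \cite{KLS} and \cite{LS}, we estimate the modulus of
the profile without looking for its asymptotic form. The next lemma is a
variant of the differential inequality of \cite{KMS} used in \cite{LS}. It
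allows an error as large as the damping.

\begin{lem}\label{lem_diss}
Let $y(t)=O(\eps_1)$ be continuous, with $|y(T_0)|\ls\eps_2$. Suppose that
\[
 \Bigl|y(t)-y(s)+i\lambda\int_s^t\cN_1(y)\frac{d\tau}\tau\Bigr|
 \ls e(s):=w(s)^3+\eps_1s^{-\gamma/2}
\]
on each block with $s\ge T_0$. Then $|y(t)|\ls w(t)$ for $t\ge T_0$.
\end{lem}

\begin{proof}
On a block, $y$ is within $O(e(s))$ of the exact solution with the same
initial value. Put $y_k=|y(2^kT_0)|$ and $w_k=w(2^kT_0)$. With some $c>0$ we
get
\[
 y_{k+1}\le y_k-4cy_k^3+Cw_k^3+C\eps_22^{-k\gamma/2}.
\]
The numbers $\tilde y_k=y_k+C\eps_2\sum_{j\ge k}2^{-j\gamma/2}=y_k+O(w_k)$
therefore satisfy $\tilde y_{k+1}\le\tilde y_k-c\tilde y_k^3+C'w_k^3$. The map
$y\mapsto y-cy^3$ is increasing near $0$, and $w_k-w_{k+1}\le w_k^3$. So
$\tilde y_k\le C_1w_k$ by induction, once $C_1$ is so large that this holds
for $k=0$ and $cC_1^3\ge C'+C_1$.
\end{proof}

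By \eqref{ode} and the lemma, $|F(t,\pm1)|\ls w(t)$. Induction in \eqref{rec}
then gives
\[
 h(R)\ls w(R)^3+\eps_1R^{-\gamma}\qquad(R\ge1).
\]
Hence $\|P_{>\sqrt t}W\|_\infty\ls\sum_{R\gtrsim\sqrt t}h(R)\ls w(t)$ for
$t\ge T_0$.

Now fix any $v\in\R$ and let $y(t)=(P_{\le\sqrt t}W)(t,v)$. On a block put
$A=P_{\le\sqrt s}V$ and $A_1=P_{\le\sqrt s/8}W$. By Bernstein's inequality,
\eqref{zest} and the bound for $h$, the quantities
\[
 |A(t,v)-y|,\quad|A_1(t,v)-y|,\quad s^{-1}\|\pa_v^2A\|_\infty,\quad
 \|P_{\le\sqrt s}(\cN_1(W)-\cN_1(A_1))\|_\infty
\]
are all $O(e(s))$. We have $LA=\lambda t^{-1}P_{\le\sqrt s}\cN_1(W)$ and
$P_{\le\sqrt s}\cN_1(A_1)=\cN_1(A_1)$. So Lemma \ref{lem_diss} applies to $y$,
and $\|W(t)\|_\infty\ls w(t)$ follows.

%---------------------------------------------------------------------
\subsection{The conservative case}\label{sec_cons}
%---------------------------------------------------------------------
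Let $\lambda\in\R$, and put $\alpha(v)=F(T,v)T^{i\lambda|F(T,v)|^2}$. By
\eqref{ode} and Gronwall's lemma,
$F(t)=F(s)(t/s)^{-i\lambda|F(s)|^2}+O(\eps_1s^{-\delta/10})$ on each block. We
sum over dyadic blocks, first for $|F|$ and then for
$Ft^{i\lambda|\alpha|^2}$. Together with \eqref{early2}, this gives
\begin{align}\label{alpha}
 F(t)=\alpha\,t^{-i\lambda|\alpha|^2}+O(\eps_1t^{-\delta/10}),\qquad
 \alpha=e^{-i\pi/4}\hat\varphi+O(\eps_1^{1+\kappa})
\end{align}
on $\{\chi=1\}$. From now on we take
$a_\pm=\alpha(\pm1)t^{-i\lambda|\alpha(\pm1)|^2}$ in Lemma \ref{lem_source}.
Thus
\[
 g_+(t)=c_+t^{-1-i\theta},\qquad c_+=\sqrt{2\pi i/3}\,\lambda_3\alpha(1)^3,
 \qquad\theta=3\lambda|\alpha(1)|^2 .
\]

We shall need a local conservation law. On a block, let
$\sqrt s\le R'\le s^{3/4}$ and $A=P_{\le R'}V$. By \eqref{zest},
\begin{align}\label{Aest}
 \|A\|_\infty\ls\eps_1,\qquad\|W-A\|_2\ls\eps_1R'^{-1/2},\qquad
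 \|\pa_vA\|_2\ls\eps_1R'^{1/2}.
\end{align}
Hence $LA=\lambda t^{-1}\cN_1(A)+O(\eps_1^3t^{-1}R'^{-1/2})$ in $L^2$. With
$j=\im(\overline A\pa_vA)$ we deduce
\begin{align}\label{mass}
 \pa_t|A|^2=-t^{-2}\pa_vj+t^{-1}e,\qquad
 \|j\|_\infty\ls R',\quad\|j\|_2\ls R'^{1/2},\quad\|e\|_2\ls R'^{-1/2}.
\end{align}
The next lemma describes the emitted wave. It is proved in the appendix. Put
$\nu=\eps_1^3+\eps_1t^{-1/4}$.

\begin{lem}\label{lem_tail}
For $R\ge\sqrt t$ we can write
\[
 P_{>R}W=t^{-1/2}\sum_\pm e^{-it(v\mp3)^2/2}m_\pm+r_R,\qquad
 \|r_R\|_2\ls\nu R^{-1/2}(\sqrt t/R)^\gamma .
\]
Here $m_\pm$ is supported in $1-\ell/2\le\pm v\le3-R/t$, and
$|m_\pm|\ls\eps_1^3/|v\mp3|$, $\|\pa_vm_\pm\|_1\ls\eps_1^3t/R$.
\end{lem}

We apply the lemma and Bernstein's inequality to each dyadic piece of $W$,
and use \eqref{hbound} for the low frequencies. The result is
\begin{align}\label{osc}
 \|P_{>R}W\|_\infty\ls\nu(\sqrt t/R)^\gamma\quad(R\ge2\sqrt t),\qquad
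 \|\pa_vP_{\le2\sqrt t}W\|_\infty\ls\nu\sqrt t .
\end{align}
For $t\ge T_0$ we have $\nu\ls\eps_1^{9/8}$. So \eqref{close}, \eqref{alpha}
and \eqref{osc} give $|W(t,v)|\ls\eps_2$ when $||v|-3|\ge1/4$. By the symmetry
$v\mapsto-v$, it remains to consider $|v-3|\le1/4$.

For a function $q$ on an interval $J$, the {\it transfer matrix} is the value
at the right end of the solution to
\[
 \Psi'=M(q)\Psi,\qquad
 M(q)=\begin{pmatrix}0&q\\ \lambda\overline q&0\end{pmatrix},
\]
which equals $\Id$ at the left end. Its determinant is $1$. We write
$\mathsf D(\vartheta)=\diag(e^{i\vartheta},e^{-i\vartheta})$.

\begin{lem}\label{lem_transfer}
Let $Q$ be absolutely continuous on $J$, and suppose that
$\eta=\|Q\|_{L^\infty(J)}+\|q-Q'\|_{L^1(J)}+\|qQ^2\|_{L^1(J)}$ is small. Then
the transfer matrix equals $\mathsf D(\lambda\im\int_Jq\overline Q)+O(\eta)$.
\end{lem}

\begin{proof}
The substitution $\Psi=(\Id+M(Q))\Psi_1$ gives
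\[
 \Psi_1'=\bigl\{\lambda\diag(q\overline Q,\overline qQ)
 +O(|q-Q'|+|qQ^2|)\bigr\}\Psi_1 .
\]
Since $\re(q\overline Q)=\frac12(|Q|^2)'+O(|q-Q'|)$, it suffices to divide by
$e^{\lambda|Q|^2/2}$ and to apply Gronwall's lemma.
\end{proof}

Fix $\xi$ with $|\xi-3|\le1/2$, and let
\[
 q(v)=\sqrt t\,e^{it(v-\xi)^2/2}W(t,v).
\]
Denote by $\Psi(t,v)$ the transfer matrix over $(-\infty,v]$, by
$\Gamma(t,\xi)$ that over $\R$, and by $b(t,\xi)$ the upper right entry of
$\Gamma$. Put
\[
 \vartheta(t,v)=\lambda\int_{-\infty}^v\frac{|W(t,v')|^2}{v'-\xi}\,dv'
 \qquad(v\le3/2).
\]

\begin{lem}\label{lem_jost}
\begin{itemize}
\item[{\rm(i)}] The transfer matrix of $q$ over any interval is $O(t^\kappa)$.
\item[{\rm(ii)}] For $v\le1+\ell/2$ we have
$\Psi(t,v)=\mathsf D(\vartheta(t,v))+O(t^{-\gamma/8})$.
\item[{\rm(iii)}] If $t\ge T_0$ and $|v_*-\xi|\le t^{-1/2}\le|\xi-3|$, then
$|b(t,\xi)|=\sqrt{2\pi}\,|W(t,v_*)|+O(\eps_1^{1+\kappa})$.
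\end{itemize}
\end{lem}

\begin{proof}
Let $\rho\ge1$, and let $J$ be an interval on which
$\rho\le\sqrt t|v-\xi|\le2\rho$. We use Lemma \ref{lem_tail} with
$R=\sqrt t\rho^{1-\gamma/2}$, and set
\[
 Q_0=\frac{e^{it(v-\xi)^2/2}P_{\le R}W}{i\sqrt t\,(v-\xi)},\qquad
 Q_\pm=\frac{e^{it(\xi^2-9)/2-it(\xi\mp3)v}\,m_\pm}{-it(\xi\mp3)} .
\]
Differentiating the exponentials reproduces the parts of $q$ which come from
$P_{\le R}W$ and $m_\pm$. The rest of $Q_0'$ and the part coming from $r_R$
are bounded in $L^1(J)$ by a constant times
\[
 |J|^{1/2}\bigl(\rho^{-1}\|\pa_vP_{\le R}W\|_2+\sqrt t\|r_R\|_2\bigr)
 +\eps_1\rho^{-1}\ls\eps_1\rho^{-\gamma/4}.
\]
If $|\xi\mp3|\ge t^{-1/2}$, then $\|Q_\pm\|_\infty$ and the $L^1$-norm of the
rest of $Q_\pm'$ are $O(\eps_1^3\rho^{-3/4})$. Also
$\|Q_0\|_{L^\infty(J)}\ls\eps_1/\rho$ and $\|q\|_{L^1(J)}\ls\eps_1\rho$. Thus
in Lemma \ref{lem_transfer} we have
\begin{align}
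 \eta&\ls\eps_1\rho^{-\gamma/4}
 &&\mbox{for }Q=Q_0+Q_-+Q_+,\ \mbox{if }|\xi-3|\ge t^{-1/2},\label{shell1}\\
 \eta&\ls\eps_1\rho^{-\gamma/4}+\|m_+\|_{L^1(J)}
 &&\mbox{for }Q=Q_0+Q_-.\label{shell2}
\end{align}

(i) On $\sqrt t|v-\xi|\le2$ the $L^1$-norm of $q$ is $O(\eps_1)$. We cut the
rest of the interval dyadically. If $|\xi-3|\ge t^{-1/2}$, then \eqref{shell1}
gives a uniform bound. Otherwise $|v-3|\simeq|v-\xi|$ on each piece, so that
$\|m_+\|_{L^1(J)}\ls\eps_1^3$. Only $O(\log2t)$ pieces meet $[0,3]$, and
\eqref{shell2} gives the bound $Ct^{C\eps_1^3}$.

(ii) Here $\rho\ge\sqrt t$, and the sum of the norms $\|m_+\|_{L^1(J)}$ is
$O(\ell)$. We use \eqref{shell2} together with
\[
 \im\int_Jq(\overline{Q_0+Q_-})\,dv
 =\int_J\frac{|W|^2}{v-\xi}\,dv+O(R^{-1/2}+\sqrt t/R).
\]

(iii) Let $\Lambda=\eps_1^{-1/32}$. By \eqref{shell1}, the transfer matrices
over the two half-lines $\sqrt t|v-\xi|\ge\Lambda$ are diagonal and unitary
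up to $O(\eps_1\Lambda^{-\gamma/4})$. Over the middle interval the transfer
matrix is $\Id+M(\int q)+O(\Lambda^2\eps_1^2)$. By \eqref{osc}, the integral
over this interval is
\[
 \int q\,dv=W(t,v_*)\int_{-\Lambda}^\Lambda e^{iy^2/2}dy+O(\Lambda^2\nu)
 =\sqrt{2\pi i}\,W(t,v_*)+O(\eps_1\Lambda^{-1}+\Lambda^2\nu).
\]
All these errors are $O(\eps_1^{1+\kappa})$.
\end{proof}

By (iii), it is enough to bound $b$. We do so through the evolution of the
scattering data under a perturbation. This method goes back to Kaup
\cite{Kaup}, and Deift and Zhou \cite{DZ} used it globally in time for
perturbations of order higher than three.

From \eqref{Aest} and \eqref{mass} with $R'=s^{3/4}$ we see that
$\vartheta(t,1)$ varies by $O(s^{-1/4})$ on a block. Hence
$\vartheta(t,1)=\vartheta(T,1)+O(t^{-1/4})$. We set
\[
 d=-ic_+e^{-2i\vartheta(T,1)},\qquad
 p(t)=d\,t^{-1-i\theta}e^{it\Omega(\xi)}\tilde\zeta\bigl(t\ell(\xi-3)\bigr),
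\]
and define the matrix $\mathsf Y(s,t)$ by $\pa_t\mathsf Y=\mathsf YM(p)$,
$\mathsf Y(s,s)=\Id$.

\begin{lem}\label{lem_evol}
On every block,
$\Gamma(t,\xi)=\Gamma(s,\xi)\mathsf Y(s,t)+O(\eps_1^3s^{-\gamma/10})$.
\end{lem}

\begin{proof}
If $i\pa_tU+\frac12\pa_x^2U=\lambda|U|^2U+f$, then
\[
 \pa_tM(U)-\pa_xB+[M(U),B]=M(-if),\qquad
 B=\frac i2\begin{pmatrix}-\lambda|U|^2&\pa_xU\\
 -\lambda\pa_x\overline U&\lambda|U|^2\end{pmatrix}.
\]
Let $\tilde W=W-E$, with $E$ from Lemma \ref{lem_source}. Then
$L\tilde W=\lambda t^{-1}\cN_1(\tilde W)+f$, where
$f=S+\lambda t^{-1}(\cN_1(W)-\cN_1(\tilde W))$. After a Galilean
transformation, the above identity shows that the matrices $\tilde\Psi$,
$\tilde\Gamma$ associated with $\tilde W$ satisfy
\begin{align}\label{kaup}
 \pa_t\tilde\Gamma=\tilde\Gamma\int\tilde\Psi^{-1}
 M\bigl(-i\sqrt t\,e^{it(v-\xi)^2/2}f\bigr)\tilde\Psi\,dv .
\end{align}
We know that $\|E\|_2\ls\eps_1^3s^{-1/2-2\gamma}$, and \eqref{energyN} gives
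$\|E\|_{N,t}\ls\eps_1^3s^\kappa$. Splitting at $|v|=s^\kappa$ and at
$|D|=s^{1+\kappa}$, respectively, we get
$\sqrt s\|E\|_1+\|E\|_\infty\ls\eps_1^3s^{-\gamma}$. Therefore
$\sqrt t\|f-S\|_1\ls\eps_1^3s^{-1-\gamma}$. By Lemma \ref{lem_jost} (i), we
also have $\tilde\Psi-\Psi=O(\eps_1^3s^{2\kappa-\gamma})$, and likewise for
$\tilde\Gamma-\Gamma$.

Next, $\sqrt t\|S\|_1\ls\eps_1^3/t$. On the support of $S_\pm$, Lemma
\ref{lem_jost} (ii) gives
$\tilde\Psi=\mathsf D(\vartheta(t,\pm1))+O(s^{-\gamma/8})$. Note that
$\mathsf D(\vartheta)^{-1}M(y)\mathsf D(\vartheta)=M(e^{-2i\vartheta}y)$. So
the integral in \eqref{kaup} can be computed from \eqref{ES}. The term coming
from $S_-$ is $O(\eps_1^3t^{-2})$, because $\tilde\zeta$ decays rapidly. We
conclude that
$\pa_t\tilde\Gamma=\tilde\Gamma M(p)+O(\eps_1^3s^{-1-\gamma/10})$, and
integrate over the block.
\end{proof}

It remains to solve the equation for $\mathsf Y$. Put
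$t_\xi=1/|\xi-3|$ and $t_*=\min(t,t_\xi)$. For $t\ge t_\xi$, an integration by
parts gives $|\int_t^\infty p\,d\tau|\ls\eps_1^3t_\xi/t$. Lemma
\ref{lem_transfer}, applied to $\mathsf Y^{-1}$, then shows that
$\mathsf Y(s,t)=\Id+O(\eps_1^3)$ for $t_\xi\le s\le t$. On $[1,t_\xi]$, the
function $p$ differs from $d\,t^{-1-i\theta}$ by $O(\eps_1^3)$ in $L^1$. The
first row of $\Gamma(1,\xi)$ is $(1,b_0)+O(\eps^2)$, where
$b_0=\sqrt{2\pi}\hat\varphi(\xi)$.

If $\lambda=0$, all the matrices are upper triangular with unit diagonal. So
the errors in Lemma \ref{lem_evol} simply add up, and
\begin{align}\label{b0}
 b(t,\xi)=b_0+d\log t_*+O(\eps_1^2).
\end{align}

Let $\lambda\ne0$. Put $\beta=d/(i\theta)$, or $\beta=0$ if $\alpha(1)=0$. The
map $y\mapsto y^3/|y|^2$ is Lipschitz and $\vartheta(T,1)=O(\eps_1^2)$. So
\eqref{alpha} gives
\begin{align}\label{beta}
 \beta=\sqrt{2\pi}\,\beta_++O(\eps_1^{1+\kappa})=O(\eps_2).
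\end{align}
Let a row $(y_1,t^{-i\theta}y_2)$ solve the equation for $\mathsf Y$ with $p$
replaced by $d\,t^{-1-i\theta}$. Then
\[
 t\frac d{dt}\begin{pmatrix}y_1\\y_2\end{pmatrix}
 =i\theta\begin{pmatrix}0&-\lambda\overline\beta\\ \beta&1\end{pmatrix}
 \begin{pmatrix}y_1\\y_2\end{pmatrix}.
\]
This system conserves the Hermitian form
$|y_1|^2+|y_2|^2+2(1+\lambda)\re(\beta y_1\overline{y_2})$, which is positive
definite by \eqref{beta}. Hence $\mathsf Y(s,t)$ is uniformly bounded, and
Lemma \ref{lem_evol} yields
$\Gamma(t,\xi)=\Gamma(1,\xi)\mathsf Y(1,t)+O(\eps_1^3)$. The last displayed
matrix has the real eigenvalues
$x_\pm=\frac12(1\pm\sqrt{1-4\lambda|\beta|^2})$, with the eigenvectors
$(-\lambda\overline\beta/x_+,1)$ and $(1,-\beta/x_+)$. Expanding $(1,b_0)$ in
this basis, we find
\begin{align}\label{b1}
 |b(t,\xi)|=\bigl|(b_0+\beta)\,t_*^{\,i\theta'}-\beta\bigr|+O(\eps_1^2),\qquad
 \theta'=\theta\sqrt{1-4\lambda|\beta|^2}.
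\end{align}
Note that $\theta'$ does not depend on $\xi$.

Given $t\ge T_0$ and $|v_*-3|\le1/4$, choose $\xi=v_*\pm t^{-1/2}$ with
$|\xi-3|\ge t^{-1/2}$. Lemma \ref{lem_jost} (iii), combined with \eqref{b0} or
\eqref{b1}, gives the required bound for $W(t,v_*)$. The proof of
Proposition \ref{prp_ap} is complete. \qed

%=====================================================================
\section{Proof of the main theorems}\label{sec_pf}
%=====================================================================
\subsection{Proof of Theorem \ref{thm1}}
The function $\cM$ is continuous on $[1,T^*)$, because $W$ is continuous in
$H^1$. By Proposition \ref{prp_ap} and (a), there is $C_0\ge1$ such that
$\cM(1)\le C_0\eps$ and such that \eqref{boot} implies
$\cM(T)\le C_0(\eps+\eps_1^{1+\kappa})$. Take $\eps_1=4C_0\eps$. For small
$\eps$, the bound $\cM(T)\le\eps_1$ then improves to $\cM(T)\le\eps_1/2$. By
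continuity it holds for all $T<T^*$, and so $T^*=\infty$. Since
$\|u\|_\infty=t^{-1/2}\|W\|_\infty$, $\|u\|_2=\|W\|_2$ and
$\eps_2\simeq\eps$, the estimates follow from Proposition \ref{prp_ap}. \qed

\subsection{Proof of Theorem \ref{thm2}}
When \eqref{boot} holds for every $T$, the quantities $\alpha$ and
$\vartheta(T,1)$ of Section \ref{sec_cons} converge as $T\to\infty$. All the
estimates there remain valid for their limits. The convergence of $\alpha$ is
uniform away from $\pm3$, so the limit is continuous there. Formula
\eqref{modscat}, with the stated remainder, follows from \eqref{close},
\eqref{alpha} and \eqref{osc}. In particular
$|\alpha(v)|=\lim_{t\to\infty}|W(t,v)|\ls\eps$.

Let $0<|\xi-3|\le1/2$. We let $t\to\infty$ in Lemma \ref{lem_jost} (iii) with
$v_*=\xi$. By \eqref{beta} and \eqref{b1},
\[
 |\alpha(\xi)|=\bigl|(\hat\varphi(\xi)+\beta_+)\,|\xi-3|^{-i\theta'}
 -\beta_+\bigr|+O(\eps^{1+\kappa})
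\]
uniformly in $\xi$. If $\theta'\ne0$, the factor $|\xi-3|^{-i\theta'}$ runs
through the unit circle infinitely often as $\xi\to3$, and both formulas
follow. If $\theta'=0$, then $\alpha(1)=0$ and $\beta_+=O(\eps^{1+\kappa})$,
so they hold as well. The point $-3$ is treated by symmetry. \qed

\subsection{Proof of Theorem \ref{thm3}}
Here $\lambda=0$ and $\lambda_3\ne0$. Fix a small $\eps_1$, independent of
$\eps$, and put $\eps_*=\eps_1/2$. Suppose that $\|W(t)\|_\infty\le\eps_*$ on
$[1,T^*)$. Then $T^*=\infty$. For small $\eps$, the first assertion of
Proposition \ref{prp_ap} and continuity show that \eqref{boot} holds for all
$T$. By Lemma \ref{lem_jost} (iii), $b(t,3+t^{-1/2})$ stays bounded as
$t\to\infty$. In \eqref{b0} we then have $t_*=\sqrt t$ and $|d|=|c_+|$, so
$\alpha(1)=0$. By \eqref{alpha},
\begin{align}\label{contra}
 |F(t,1)|\ls t^{-\delta/10}\qquad(t\ge1).
\end{align}
On the other hand, let $T=e^{1/\eps}$. Since $\eps^3\log T=\eps^2$, the
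argument for Theorem \ref{thm1} gives $\cM(T)\ls\eps$. So \eqref{alpha} holds
on $[1,T]$ with $\eps_1\simeq\eps$, and
$|F(T,1)|\ge\eps|\hat\varphi_1(1)|-C\eps^{1+\kappa}$. For small $\eps$ this
contradicts \eqref{contra}. \qed

%=====================================================================
\appendix
\section{Proof of Lemma \ref{lem_tail}}
%=====================================================================
If $R$ is bounded, or if $t\le t_R$, we can take $m_\pm=0$ by Lemma
\ref{lem_rough}. So let $R$ be large and $t_R\le t\le R^2$.

We have $\|S_\pm\|_2\ls\eps_1^3t^{-3/2}\ell^{-1/2}$ and
$\|(D\mp2t)S_\pm\|_2\ls t\ell\|S_\pm\|_2$. Also
$|\psi(k/R)-\psi(2t/R)|\ls|k\mp2t|/(R+t)$. Hence $P_{>R}S$ differs from
$(1-\psi(2t/R))S$ by $O(\eps_1^3R^{-1/2-4\gamma})$ in $L^1_tL^2_v$. Combining
this with Lemmas \ref{lem_para}, \ref{lem_source} and \eqref{duh}, we obtain
\begin{align}\label{app1}
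 P_{>R}W(t)=-i\int_{t_R}^t\cU(t,\tau)\bigl(1-\psi(2\tau/R)\bigr)S(\tau)\,d\tau
 +O\bigl(\nu R^{-1/2}(\sqrt t/R)^\gamma\bigr)
\end{align}
in $L^2$. We approximate the contribution of $S_+$. That of $S_-$ is
symmetric.

Let $y=t(v-3)$. The map $f(t,y)\mapsto\sqrt t\,e^{-it(v-3)^2/2}f(t,t(v-3))$ is
an isometry from $L^2_y$ to $L^2_v$, and it transforms
$i\pa_t+\frac12\pa_y^2$ into $L$. With
$\mathsf H(x)=\int_{-\infty}^x\zeta$, define
\[
 f(t,y)=-\frac i2\,g_+\Bigl(\frac{|y|}2\Bigr)
 \Bigl(1-\psi\Bigl(\frac yR\Bigr)\Bigr)
 \mathsf H\Bigl(\frac{y+2t}{t\ell}\Bigr)1_{y<0}.
\]
It is supported in $1-\ell/2\le v\le3-R/t$. In particular it vanishes for
$t\le2R/5$, and hence at $t_R$.

We remove the potential in $\cP$ by a gauge factor, in the spirit of
\cite{HO}. On each dyadic block, let $R'=\min(R,s^{3/4})$, $A=P_{\le R'}V$ and
\[
 \Theta(t,v)=-2\lambda\int_1^v\frac{|A(t,v')|^2}{3-v'}\,dv',\qquad
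 m_+=te^{i\Theta}f,\qquad \cT=t^{-1/2}e^{-it(v-3)^2/2}m_+ .
\]
The bounds for $m_+$ follow from $|f|\ls\eps_1^3/|y|$ and
$|\pa_v\Theta|\ls1/(3-v)$. We also have
\begin{align}\label{app2}
 \|\cT\|_2\ls\eps_1^3R^{-1/2},\qquad\|\cT\|_\infty\ls\eps_1^3\sqrt s/R .
\end{align}
Let $\Theta_t$ denote the derivative at fixed $v$. Under the above isometry,
$\cP\cT$ corresponds to $e^{i\Theta}(J_1+J_2+J_3)$, where
\begin{gather*}
 J_1=i\pa_tf,\qquad
 J_2=-\Bigl\{\Theta_t+\frac{2\lambda}t(|W|^2-|A|^2)\Bigr\}f,\\
 J_3=\tfrac12f_{yy}+i\Theta_yf_y+\tfrac12(i\Theta_{yy}-\Theta_y^2)f .
\end{gather*}

On the support of $J_1$ we have $|y|=2t(1+O(\ell))$ and $\Theta=O(\ell)$. So
$e^{i\Theta}J_1$ corresponds to $(1-\psi(2t/R))S_+$, up to an error of
$L^2$-norm $O(\eps_1^3t^{-3/2}\ell^{1/2})$. The integral of this error over
$t\ge2R/5$ is $O(\eps_1^3R^{-1/2-4\gamma})$.

For $R\ls s\le R^2$ put $\varpi=(\sqrt s/R)^{1/4}$. Then
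\[
 s^{-1/4}+\Bigl(\frac s{RR'}\Bigr)^{1/2}\ls\varpi .
\]
Insert \eqref{mass} into $\Theta_t$ and integrate by parts. For
$R/t\le3-v\le3$ this gives
\[
 t|\Theta_t|\ls\frac{|j(v)|}R+\frac{\|j\|_\infty}t
 +\frac{t^{1/2}\|j\|_2}{R^{3/2}}+\frac{t^{1/2}\|e\|_2}{R^{1/2}}
 \ls\frac{|j(v)|}R+\varpi .
\]
Moreover $|\Theta_y|\ls|y|^{-1}$ and
$|\Theta_{yy}|\ls y^{-2}+|\pa_vA|/(tR)$. By \eqref{Aest} and \eqref{mass}, the
functions $j/R$, $\pa_vA/R$ and $|W|^2-|A|^2$ are $O(R'^{-1/2})$ in $L^2_v$.
Using \eqref{app2}, we obtain
\begin{align*}
 t\|J_2\|_{L^2_y}+t\|J_3\|_{L^2_y}
 &\ls R'^{-1/2}\|\cT\|_\infty+\varpi\|\cT\|_2
 +t\Bigl\||f_{yy}|+\frac{|f_y|}{|y|}+\frac{|f|}{y^2}\Bigr\|_{L^2_y}\\
 &\ls\eps_1^3\bigl(R^{-1/2}\varpi+tR^{-5/2}+(t\ell)^{-3/2}\bigr)
 \ls\eps_1^3R^{-1/2}\varpi .
\end{align*}
Where two blocks meet, $\Theta$ jumps by $O(R'^{-1/2}(s/R)^{1/2})=O(\varpi)$
on the support of $f$, by \eqref{Aest}. So $\cT$ jumps by
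$O(\eps_1^3R^{-1/2}\varpi)$ in $L^2$.

We apply Duhamel's formula on each block and sum the geometric series. It
follows that $\cT(t)$ equals the contribution of $S_+$ to \eqref{app1} up to
$O(\eps_1^3R^{-1/2}\{(\sqrt t/R)^{1/4}+R^{-4\gamma}\})$ in $L^2$. This proves
the lemma. \qed

%=====================================================================
\end{document}
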